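# Stability of convolutional basis pursuit by clipping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papyan, Sulam and Elad proved that basis pursuit denoising stably recovers a locally sparse convolutional code, with an error controlled by the local noise level. We give a short, self-contained proof. It rests on one observation: clipping any vector to a suitable box around the true code lowers the objective. This is checked by expanding a square. The proof uses no optimality conditions, dual certificate, auxiliary optimization problem or matrix inverse.

## 1. The theorem

The columns $d_i$ of $D\in\mathbb R^{N\times mN}$, called atoms, are all the cyclic shifts of $m$ unit-norm filters of length $n$. Each atom is thus supported in a *patch* of $n$ cyclically consecutive coordinates. A *stripe* is the set of indices of the atoms at $2n-1$ consecutive shifts. The quantity $\|x\|_{0,\infty}$ is the largest number of nonzero entries of $x$ in a stripe.

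We observe $Y=D\Gamma+E$ and write
$$T=\operatorname{supp}\Gamma,\qquad k=\|\Gamma\|_{0,\infty},\qquad \mu=\max_{i\ne j}|d_i^\top d_j|.$$
Let $\varepsilon>0$ bound the Euclidean norm of $E$ on every patch; this is $\epsilon_L$ in [1]. For $\lambda>0$, basis pursuit denoising minimizes
$$F(x)=\tfrac12\|Dx-Y\|_2^2+\lambda\|x\|_1 .$$

The following is the main result of [1]. It is Theorem 6 there, and it reappears in [2].

**Theorem.** *Suppose that $k\le\frac13(1+1/\mu)$ and $\lambda=4\varepsilon$. Then $F$ has a unique minimizer $\hat x$, and*

1. $\operatorname{supp}\hat x\subseteq T$;
2. $\|\hat x-\Gamma\|_\infty<\frac{15}{2}\varepsilon$;
3. $\hat x_i\neq0$ *whenever* $|\Gamma_i|>\frac{15}{2}\varepsilon$.

In [1] the hypothesis on $k$ is strict. We also allow equality, and we read the hypothesis as $3k\mu\le1+\mu$, which includes $\mu=0$.

## 2. Previous work and what is new

**The original proof** [1, Appendices B and C] first bounds the inverse Gram matrix of the atoms in $T$. It then verifies Tropp's exact recovery condition [3] with a margin, and bounds the correlations of the least-squares residual. Next it invokes Theorem 8 of Tropp [4], which supplies support containment, uniqueness and closeness to the least-squares solution. Finally it compares the least-squares solution with $\Gamma$.

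**The best constants** I know are due to Szeghy et al. [5, Theorem 3], who also treat group norms. Under the same sparsity hypothesis they allow $\lambda=3\varepsilon$, with error bound $6\varepsilon/(1+\mu)$.

**The simplest existing route** I know is to specialize the primal–dual witness method of Wainwright [6], which has antecedents in Fuchs [7] and Tropp [4]. Besides coherence estimates and strict convexity on $T$, it requires four steps:

- Construct a minimizer of the problem restricted to $T$.
- Derive its subgradient conditions.
- Extend the subgradient to a certificate of optimality for the full problem.
- Show that strict feasibility of this certificate forces every other minimizer to vanish outside $T$.

**What is new** is the clipping inequality (4) below, which replaces all four steps by one comparison of objective values. It holds for every vector, and it gives the support and the error bound together. To my knowledge, this argument has not been used before for this theorem. I claim no improvement on the constants of [5].

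The ingredients have precedents. Estimates (2) and (3) are the usual coherence estimates from the analysis of greedy algorithms [3, 8], localized as in [1]. Boxes of the kind used here occur as invariant sets for iterative thresholding in Jiao, Jin and Lu [9]. Truncation is a classical way to prove maximum principles, associated with Stampacchia [10]. No result from these papers is assumed.

## 3. Proof of the theorem

Put
$$a=1-(k-1)\mu,\qquad b=k\mu,\qquad r=\frac{\lambda+\varepsilon}{a},\qquad \tau=\lambda-\varepsilon-br .$$
Since $a+b=1+\mu$, the hypothesis says that $a\ge2b$, or equivalently $a\ge\frac23(1+\mu)$. Thus $a>\frac23$ (if $\mu=0$, then $a=1$). With $\lambda=4\varepsilon$ we get
$$r=\frac{5\varepsilon}{a}<\frac{15}{2}\varepsilon,\qquad \tau=3\varepsilon-\frac{5b}{a}\varepsilon\ge\frac{\varepsilon}{2}. \tag{1}$$

**Step 1: locality.** Each atom is a unit vector supported in a patch, so $|d_i^\top E|\le\varepsilon$ by Cauchy–Schwarz.

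Let $v$ be supported in $T$, with $\|v\|_\infty\le\rho$. The atoms overlapping $d_i$ lie in one stripe, so the sum $d_i^\top Dv=\sum_{j\in T}(d_i^\top d_j)v_j$ has at most $k$ nonzero terms. The term $j=i$, if present, equals $v_i$. Every other term has modulus at most $\mu\rho$. Hence
$$|d_i^\top Dv|\le b\rho\qquad\text{if } i\notin T, \tag{2}$$
$$\sigma\,d_i^\top Dv\ge a\rho\qquad\text{if } i\in T\text{ and } v_i=\sigma\rho,\ \sigma=\pm1. \tag{3}$$
Taking $\rho=\|v\|_\infty$ in (3) shows that $D$ is injective on vectors supported in $T$.

**Step 2: clipping.** Consider the box
$$B=\{z:\ \operatorname{supp}z\subseteq T,\ \|z-\Gamma\|_\infty\le r\}.$$
Given any $x$, clip it to a point $p\in B$: for $i\notin T$ set $p_i=0$, and for $i\in T$ let $p_i$ be the point of $[\Gamma_i-r,\Gamma_i+r]$ nearest to $x_i$. We claim that
$$\boxed{\;F(x)\ \ge\ F(p)+\tfrac12\|D(x-p)\|_2^2+\tau\sum_{i\notin T}|x_i|\;} \tag{4}$$

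Write $w=x-p$, $v=p-\Gamma$ and $g_i=d_i^\top(Dp-Y)=d_i^\top Dv-d_i^\top E$. Expanding the square gives
$$F(x)-F(p)=\tfrac12\|Dw\|_2^2+\sum_i\Big[g_iw_i+\lambda|x_i|-\lambda|p_i|\Big].$$
A bracket with $w_i=0$ vanishes. For the others, use Step 1 with $\rho=r$.

- If $i\notin T$, then $p_i=0$, $w_i=x_i$, and $|g_i|\le br+\varepsilon$ by (2). The bracket is at least $\tau|x_i|$.
- If $i\in T$ and $w_i$ has sign $\sigma=\pm1$, then $x_i$ was clipped to the endpoint with $v_i=\sigma r$. By (3), $\sigma g_i\ge ar-\varepsilon=\lambda$. The bracket is at least $\lambda(|w_i|+|x_i|-|p_i|)\ge0$.

This proves (4).

**Step 3: conclusion.** A minimizer exists because $F$ is continuous and $F(x)\ge\lambda\|x\|_1$. If $x$ is any minimizer, (4) forces $\operatorname{supp}x\subseteq T$ and $D(x-p)=0$. By injectivity, $x=p\in B$. Injectivity also makes $F$ strictly convex on $B$, so the minimizer is unique. Since it lies in $B$ and $r<\frac{15}2\varepsilon$, assertions 1–3 follow. $\blacksquare$

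## 4. Further consequences of the proof

Nothing from here on is needed for the theorem.

**Other parameters.** Steps 1–3 place a unique minimizer in $B$ whenever $a>0$ and $\tau>0$. We have $a\tau=\lambda(a-b)-\varepsilon(a+b)$. So if
$$k<\tfrac12\Big(1+\frac1\mu\Big)\qquad\text{and}\qquad \lambda>\frac{(1+\mu)\,\varepsilon}{1-(2k-1)\mu},$$
then the minimizer is unique, is supported in $T$, and satisfies
$$\|\hat x-\Gamma\|_\infty\le\frac{\lambda+\varepsilon}{1-(k-1)\mu}.$$
For $k<\frac13(1+1/\mu)$ we may take $\lambda=3\varepsilon$, and the error is then less than $6\varepsilon/(1+\mu)$. These are the constants of [5].

**Approximate minimizers.** Under the hypotheses of the theorem, clip at radius $r'=8\varepsilon/(1+\mu)$ instead of $r$. Then $br'\le\frac83\varepsilon$ and $ar'\ge\frac{16}3\varepsilon$. In both cases of Step 2 the bracket is at least $\frac\varepsilon3|w_i|$, so
$$F(x)\ge F(p)+\tfrac{\varepsilon}{3}\|x-p\|_1 .$$
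Thus any $x$ with $F(x)\le\min F+\eta$ lies within $\ell_1$-distance $3\eta/\varepsilon$ of the box of radius $r'$, whichever algorithm produced it.

**Nonconvex penalties.** Step 2 does not use convexity of the penalty. Replace $\lambda|t|$ by any $\lambda$-Lipschitz function $\phi$ with $\phi(0)=0$ and $\phi(t)\ge\lambda'|t|$, where $\lambda'>\varepsilon+br$. The same two cases give (4) with $\lambda'-\varepsilon-br$ in place of $\tau$. Every global minimizer therefore still lies in $B$. Uniqueness is not asserted here.

## Appendix: the other guarantees in [1]

For completeness, we also derive Theorems 2–5 of [1] from the counting in Step 1. These are compressed forms of standard arguments [1, 3, 8], and I claim no novelty for them. Assume $k\ge1$ and $\|E\|_2\le e$. The condition $k<\frac12(1+1/\mu)$ is the same as $b<a$.

**Stripe restricted isometry (Theorem 2).** Let $s\ge1$ and $\|v\|_{0,\infty}\le s$. Each atom in the support of $v$ overlaps at most $s-1$ others in that support. Therefore
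$$\big|\|Dv\|_2^2-\|v\|_2^2\big|\le\sum_{\substack{i,j\in\operatorname{supp}v\\ i\ne j}}|d_i^\top d_j|\,\frac{v_i^2+v_j^2}{2}\le(s-1)\mu\,\|v\|_2^2. \tag{5}$$
That is, the stripe restricted isometry constant satisfies $\delta_s\le(s-1)\mu$.

**Stability of the sparsest solution (Theorem 3).** Suppose $b<a$, and let $x$ minimize $\|x\|_{0,\infty}$ subject to $\|Dx-Y\|_2\le e$. Since $\Gamma$ is feasible, $v=x-\Gamma$ satisfies $\|v\|_{0,\infty}\le2k$ and $\|Dv\|_2\le2e$. Hence
$$\|v\|_2^2\le\frac{4e^2}{1-\delta_{2k}}\le\frac{4e^2}{1-(2k-1)\mu}.$$

**Orthogonal matching pursuit (Theorem 4).** The hypothesis in [1] is equivalent to $(a-b)\Gamma_{\min}>2\varepsilon$, where $\Gamma_{\min}=\min_{i\in T}|\Gamma_i|$. Suppose the atoms selected so far form a set $S\subsetneq T$, with least-squares fit $x$. Then $v=\Gamma-x$ is supported in $T$, and $\rho=\|v\|_\infty\ge\Gamma_{\min}$.

The residual $Dv+E$ is orthogonal to the atoms in $S$. By (3), its absolute correlation with some atom in $T$ is at least $a\rho-\varepsilon$. By (2), its absolute correlations outside $T$ are at most $b\rho+\varepsilon<a\rho-\varepsilon$. So the next atom lies in $T\setminus S$, and $S=T$ after $|T|$ steps. At that point $D(x-\Gamma)$ is an orthogonal projection of $E$, and (5) gives $\|x-\Gamma\|_2^2\le e^2/a$.

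**The exact recovery condition (Theorem 5).** Suppose $b<a$. By Step 1, the submatrix $D_T$ has independent columns. For $j\notin T$ put $u=D_T^\dagger d_j$, and choose $v$ supported in $T$ with $D_T^\top Dv=\operatorname{sign}u$. By (3), $\|v\|_\infty\le1/a$. Since $D_Tu$ is the orthogonal projection of $d_j$ onto a space containing $Dv$, (2) gives
$$\|u\|_1=(D_Tu)^\top Dv=d_j^\top Dv\le b/a<1 .$$
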